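# Position Constraints Are NP-Complete, Including Not-Contains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of position string constraints combined with regular and length constraints. Chen, Havlena, Hečko, Holík, and Lengál proved a NExpTime upper bound when all variables inside ¬contains range over flat languages. Later work removed flatness for a single ¬contains without length constraints, in ExpSpace. We show that the unrestricted problem is NP-complete: it may have any number of ¬contains and other position constraints, an arbitrary NFA for each variable, and linear length constraints. If regular memberships may also be combined by Boolean connectives, the problem is PSpace-complete. Decidability with chain-free word equations follows, again without flatness.

## 1 Introduction

Automata-based string solvers first eliminate word equations. They are left with regular memberships, linear constraints on lengths, and *position constraints*: disequalities, ¬prefixof, ¬suffixof, str.at, ¬str.at, and ¬contains. Chen et al. [1] isolated this remaining problem and proved it NP-complete in the absence of ¬contains.

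**The not-contains predicate.** The constraint ¬contains(N, H) says that the value of the *needle* N is not a factor of the value of the *haystack* H. It requires a mismatch at every offset, and variables may repeat within and across constraints. The known upper bounds compare with ours as follows.

| | Number of ¬contains | Languages of their variables | Length constraints | Upper bound |
|---|---|---|---|---|
| Chen et al. [1] | any | flat | yes | NExpTime |
| Havlena et al. [2] | one | regular | no | ExpSpace |
| This paper | any | regular | yes | **NP** |

To our knowledge, even decidability of the last row was open.

**The gist of the approach.** We prove that a satisfiable formula has a model whose words are generated by grammars of polynomial size. Such a model can be guessed and checked without decompressing it.

**Summary of contributions.**

1. Satisfiability of position, regular, and length constraints is NP-complete (Theorem 7.1). This improves [1, Theorem 7.4] in both hypothesis and conclusion, and matches the known lower bound.
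2. With Boolean combinations of regular memberships of terms, the problem is PSpace-complete (Theorem 7.2), as it is for such memberships alone.
3. The problem remains decidable with chain-free word equations (Corollary 7.3). This removes flatness from [1, Theorem 7.6].

## 2 Preliminaries

**Words.** Logarithms are binary. The *positions* of a word w are 0, …, |w|, and w[i,j) is the factor between positions i and j. A word has *period* p ≥ 1 if any two of its letters at distance p are equal. It is *P-periodic* if it has a period at most P. In particular, every word of length at most P is P-periodic. Two non-empty words commute iff they are powers of the same primitive word [8]. A *straight-line program* (SLP) is an acyclic context-free grammar with one rule per nonterminal.

We use four known results.

* **(FW)** If two intervals of a word have periods p and p′ and share at least p + p′ letters, their union has period gcd(p, p′) (Fine and Wilf; see [8]).
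* **(Po)** Consider r linear equations in m unknowns, with integer coefficients and constants of absolute value at most α. Every solution in ℕ^m dominates componentwise a solution in ℕ^m with entries at most (1 + (m+1)α)^r. This is Pottier's bound [9], applied to the homogenized system.
* **(Ry)** If w = p₁⋯p_z and each pᵢ is a letter or a factor of p₁⋯pᵢ₋₁, then w, and hence each factor of w, has an SLP of size polynomial in z and log |w| [10].
* **(PM)** Given two SLPs, one can decide in polynomial time whether the first word is a factor of the second [11].

**Constraints.** The alphabet Γ is listed in the input. A *term* is a word over letters and string variables, and an assignment σ extends to terms homomorphically. The value of str.at(T, i) is the letter of T at index i, or ε if i is out of range. Length constraints are quantifier-free formulae of linear integer arithmetic over lengths and integer variables, with numbers in binary.

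A *core formula of measure n*, where n ≥ 40, has the form

$$\bigwedge_x x\in\mathcal L(A_x)\ \wedge\ \mathcal I\ \wedge\ \bigwedge_j\neg\mathrm{contains}(N_j,H_j)$$

and satisfies the following conditions.

* **(a)** The number of variables, the number of ¬contains constraints, and the total length of all needles and haystacks are at most n. The formula 𝓘 is a conjunction of linear inequalities of total bit size at most n.
* **(b)** Every NFA A_x has at most 2ⁿ states.
* **(c)** For some 1 ≤ ω ≤ 2ⁿ and all x, u, v, w, we have $uv^\omega w\in\mathcal L(A_x)\iff uv^{2\omega}w\in\mathcal L(A_x)$.

The formula is *explicit* if every A_x has at most n states. Condition (c) will come from the next lemma, applied to transition matrices.

**Lemma 2.1.** Every Boolean s × s matrix E satisfies $E^\omega=E^{2\omega}$ for ω = (s²+1)·s!.

*Proof.* A path of length j·s!, with j ≥ 1, contains a cycle of length at most s. Repeating the cycle adds s! steps. So the matrices $E^{j\cdot s!}$ increase with j, and they are constant from j = s²+1 on. ∎

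## 3 Overview

Models can be long and contain no repetition. For example, let x₀ = ε and xᵢ ∈ {a₁, …, aᵢ}\*. For 1 ≤ l ≤ i ≤ m, forbid in the haystack $a_{i+1}x_ia_{i+1}$ the needles $a_lx_{l-1}a_l$ and $a_jx_{l-1}a_k$ for all j, k > l. By induction on l, consecutive letters of index above l must be separated by exactly $Z_l=Z_{l-1}a_lZ_{l-1}$, where Z₀ = ε. Thus x_m must be the square-free word Z_m of length 2^m − 1. Guessing a flat language of polynomial size therefore cannot work.

We instead transform an arbitrary model of a core formula in three steps.

* **I.** Keeping all lengths, we make every value a concatenation of at most exponentially many words with at most exponential periods.
* **II.** We shorten the periodic parts until all lengths are at most exponential.
* **III.** Keeping the new lengths, we make all values compressible.

Section 4 develops two tools, Section 5 carries out these steps, and Section 6 reduces the other position constraints to core formulae.

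## 4 Matching Automata and Markers

### 4.1 Matching Automata

Let F be a finite set of non-empty words. Let Pref(F) consist of ε and the prefixes of words of F, and let s_F(w) be the longest suffix of w in Pref(F). The *matching automaton* 𝓜_F of Aho and Corasick [7] has states Pref(F), and reading w from u leads to s_F(uw). A word of F is a suffix of w iff it is a suffix of s_F(w).

For an NFA A and F′ ⊆ F, let D(A, F, F′) be the product of A with 𝓜_F after deleting the states of 𝓜_F that have a suffix in F′. With initial and final states inherited from A, and 𝓜_F started in ε, it accepts the words of 𝓛(A) that have no factor in F′.

Even when the words of F are very long, few states control all cycles of 𝓜_F.

**Lemma 4.1.** Let F have at most n words, each of length at most B, and let b = 2 + ⌈2n log B⌉. There is a set C of at most 2nb states with the following property. The label of any path of 𝓜_F with no inner state in C is a concatenation of at most b + 1 letters and factors of words of F.

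*Proof.* Define thresholds d₀ = 0 and dᵢ₊₁ = dᵢ + ⌊dᵢ/(2n)⌋ + 1. Since d₁ = 1 and dᵢ₊₁ ≥ (1 + 1/(2n))dᵢ, at most b thresholds are at most B. *Band i* consists of the states u with dᵢ < |u| < dᵢ₊₁. It has at most dᵢ/2 states.

Put into C all states whose length is a threshold. For each band and each f ∈ F, also add the longest prefix of f lying on a simple cycle within that band, if there is one. Then |C| ≤ 2nb.

We claim that every simple cycle within band i meets C. Let u be a state on it, let z be its label read from u, and let u be a prefix of f. Let u′ ∈ C be the state chosen for f and this band, with simple cycle label z′. Since u is a suffix of uz, the infinite word uzzz⋯ has period |z|. Likewise u′z′z′⋯ has period |z′|. Both begin with u, and |u| > dᵢ ≥ |z| + |z′|, so they are equal by (FW). Hence u′ is a prefix of uzzz⋯, and following the cycle from u reaches u′.

Now take a path with no inner state in C. A transition increases the length of a state by at most one, so the band index never increases along the inner states. By the claim, the inner states in band i are distinct, so there are at most dᵢ/2 of them. The letters that enter them form a suffix of the last of them, which is longer than dᵢ. Each band thus contributes one factor of a word of F, and the final transition contributes one letter. ∎

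### 4.2 Markers

A *t-marker* is an expression μ = y₀z₁y₁⋯z_t y_t. Each yᵢ is a fixed word, and each *block* zᵢ offers a choice between two distinct words of equal length. Making all the choices gives an *instance*. A random instance makes them uniformly and independently.

**Lemma 4.2.** Let W be a concatenation of fixed words and copies of one random instance of a t-marker μ. If no copy starts at position a, then the instance occurs in W at a with probability at most $2^{-(t-1)/2}$.

*Proof.* Let m = |μ|, and assume a + m ≤ |W|. At most one copy starts strictly between a and a + m. Let it start at a + e, and put e = m if there is none. For i ≥ e, an occurrence requires μ[i] = μ[i−e]. For i < e, it requires μ[i] to equal a fixed letter or a letter μ[i′] with i′ > i.

At least (t−1)/2 blocks lie in [e,m), or at least that many lie in [0,e). In the first case, reveal the choices from left to right. For a block in [e,m), consider the first index at which its alternatives differ. The letter required there is determined by earlier choices, so at most one alternative succeeds. In the second case, reveal the choices from right to left and use the last differing index. ∎

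## 5 Solving Not-Contains

Fix a core formula of measure n, and put $\Pi=2^{6n^2}$.

### 5.1 I: Piecewise Periodic Models

Let σ be a model. There are at most n needles, so for some $M\in\{2^{2ni}:0\le i\le n\}$ each σ(N_j) is either *short* (of length at most M) or *long* (of length at least $2^{2n}M$). Put

$$K=2^{n+1}nM,\qquad h=3n^2,\qquad L=12hK,\qquad P=(n+1)(L+1).$$

Since n ≥ 40,

$$2nL<2^h,\qquad 3P+2L\le 2^{2n}M,\qquad 8nK\le L,\qquad P\le 2L^2\le\Pi .$$

The *centre* of a long needle is its value without the first L and the last L letters. It has length at least 3P.

For a variable x, let F_x be the set of values of the short needles whose haystack contains x. The automaton D_x = D(A_x, F_x, F_x) has at most K states and accepts σ(x). We cut *holes* in σ(x) and refill them along other paths of D_x.

#### 5.1.1 Hole Construction

Say that *a centre ends* at position e of σ(x) if, for some long N_j and some occurrence of x in H_j, an occurrence of the centre of N_j in σ(H_j) ends at position e of that copy of σ(x). Define *a centre starts* likewise.

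* A position c is *left-safe* if c ≥ L and no centre ends in [c−L, c].
* A position d is *right-safe* if d ≤ |σ(x)| − L and no centre starts in [d, d+L].

**Lemma 5.1.** If [a,c) contains no left-safe position, then σ(x)[a,c) is a concatenation of two P-periodic words. The same holds for σ(x)[d,b) if (d,b] contains no right-safe position.

*Proof.* The statements are symmetric, so we prove the first. We may assume c − a ≥ P. Among any L + 1 consecutive positions of [a,c), a centre ends at one. Among any P consecutive positions, two distinct ends therefore come from the same occurrence of x. The corresponding centre has two occurrences at distance less than P, so it is P-periodic.

Let e₁ < ⋯ < e_m be the positions of [a,c) at which a P-periodic centre ends. Then e₁ < a + P, eᵢ₊₁ − eᵢ ≤ P, and e_m ≥ c − P. Each interval [max(a, eᵢ−3P), eᵢ) is P-periodic. It either starts at a or shares at least 2P letters with [a, eᵢ₋₁). By induction and (FW), [a,e_m) is P-periodic. The rest has length at most P. ∎

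Fix an accepting run of D_x on σ(x). It splits into at most K segments separated by single letters, where each segment stays in one strongly connected component.

For a segment [a,b), let c be the least left-safe position in [a,b), or b if there is none. Let d be the greatest right-safe position in (c,b], or c if there is none. Call [c,d) a *hole* if it is not 2L²-periodic. For a hole, d − c > 2L², the position c is left-safe, and d is right-safe.

#### 5.1.2 Filler Construction

Let the run cross a hole from state s to state s′. For each state q of their component, fix shortest paths in(q) from s to q and out(q) from q to s. The *basic loops* are the paths in(q)out(q), and the paths in(q) τ out(q′) for the transitions τ: q → q′ of the component. Their lengths are below 2K. Let g be the gcd of these lengths.

For a transition q → q′ of the component, |in(q)| + 1 ≡ |in(q′)| (mod g). Hence every path from s to q has length congruent to |in(q)| modulo g.

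Suppose the labels of all basic loops were powers of one primitive word r. Then |r| divides g, and every transition of the component leaving q carries the letter r[|in(q)| mod |r|]. The hole would have period |r| < 2K, a contradiction. So two basic labels y and z do not commute. The words yz and zy are distinct, have the same length below 4K, and label loops at s.

Since 2^h > 2nL, some ζ ∈ {yz, zy}^h is a factor of neither the first L letters nor the last L letters of any long σ(N_j). Its length is below L/3. Let

$$\mu=\zeta z_1\zeta z_2\cdots\zeta z_L\zeta$$

be the L-marker whose blocks choose between yz and zy. Then |μ| ≤ L². Identifying paths with their labels, we define the *filler*

$$\mu\,(\gamma_1\zeta)\cdots(\gamma_m\zeta)\,\zeta^{e}\,\mathrm{in}(s'),$$

where the γᵢ are basic loops and m < |ζ|.

We can give the filler length exactly d − c. The number d − c − |μ| − |in(s′)| is a multiple of g. The lengths of the basic loops generate all multiples of g modulo |ζ|, so fewer than |ζ| basic loops produce the required residue. The filler without ζ^e is shorter than 2L², and hence shorter than the hole. A suitable e ≥ 0 makes up the difference.

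The filler labels a path from s to s′. It starts with ζ, and fewer than 4K letters separate each displayed ζ from the next one or from the end. Therefore

$$\text{every factor of length }L\text{ of the filler contains }\zeta. \tag{1}$$

Replace all holes by their fillers to obtain σ′. A filler consists of three 2L²-periodic pieces: the part before ζ^e, the power ζ^e, and in(s′). By Lemma 5.1, every σ′(x) consists of at most 8K such pieces.

Choose the instances of the markers independently at random. There are at most L holes, and the needles and haystacks have at most L pieces in total. A piece longer than 2L² is periodic and involves no random choice. To exclude stray occurrences of a marker, it thus suffices to test the first 2L² and the last 2L² starting positions in each piece.

Apply Lemma 4.2 to each marker, conditioning on the others. The probability of a stray occurrence is at most $4L^4\,2^{-(L-1)/2}<1$. So we can fix the instances such that

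$$\text{in each }\sigma'(N_j)\text{ and }\sigma'(H_j),\text{ a hole's marker occurs only at the starts of copies of that hole.} \tag{2}$$

**Theorem 5.2.** For every model σ there is a model σ′ with the same lengths in which every value is a concatenation of at most Π words that are Π-periodic.

*Proof.* The assignment σ′ above has the required form and the same lengths, and D_x accepts σ′(x). Suppose that σ′(N_j) occurs in σ′(H_j) at the interval [a,b).

Let N_j be short. It contains no hole, so its value is unchanged, and the occurrence must meet a hole of some variable x. Holes are at distance at least L from both ends of σ′(x), so the occurrence lies inside σ′(x). This contradicts acceptance by D_x.

Let N_j be long. Its first L and last L letters are unchanged. By (2), each hole of the needle lies exactly on a copy of the same hole in the haystack. Call those haystack holes *aligned*.

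Consider an unaligned haystack hole [c,d) that meets [a,b). By (2) for the needle, its marker is not contained in [a,b). So c < a < d or c < b < d. By (1) and the choice of ζ, these cases give, respectively,

$$d-L<a<d\qquad\text{or}\qquad c<b<c+L. \tag{3}$$

Thus [a+L, b−L) meets only aligned holes. Restoring the original contents of all holes shows that the centre of N_j occurs in σ(H_j) at this interval. But then (3) contradicts right-safety of d or left-safety of c.

Hence [a,b) meets only aligned holes. Restoring them gives an occurrence of σ(N_j) in σ(H_j), a contradiction. ∎

### 5.2 II: Short Models

Let σ now be a model of the form given by Theorem 5.2, and put Λ = 10Πω.

#### 5.2.1 Stretches

A *stretch* of a word is an inclusion-maximal Π-periodic interval of length at least Λ. By its *period* we mean its least period. A position is *deep* in a stretch if it lies inside it at distance at least 3Π from both ends. The following properties come from (FW).

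* **(S1)** Distinct stretches share fewer than 2Π letters. Every Π-periodic interval of length at least Λ lies in a unique stretch and has the same least period. Consequently, the stretches of a factor W[a,b) are exactly the intersections of [a,b) with stretches of W that have length at least Λ.

* **(S2)** A concatenation of m Π-periodic pieces has at most 2m stretches. Indeed, a piece containing the first letters of three stretches would share at least 2Π letters with the second one and extend it to the left.

* **(S3)** To *resize* a stretch is to insert or delete whole periods while keeping its length at least Λ. The resulting word does not depend on where in the stretch this is done. Resizing preserves the list of stretches, their periods, and all lengths but that of the resized stretch.

To see the last assertion, note that the resized interval keeps its first Λ and last Λ letters, so it remains maximal. Any other stretch, before or after resizing, enters it by fewer than 2Π letters. That stretch and its neighbouring letters are therefore unaffected.

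By (S2), the values of all variables, needles, and haystacks have at most 4nΠ stretches in total. A stretch of σ(x) is *outer* if it is a prefix or a suffix of σ(x), and *inner* otherwise. Each copy of an inner stretch in the value of a term is a stretch of that value.

#### 5.2.2 Formula Construction

For each p ≤ Π, list Λ and the lengths of all these stretches of period p in increasing order, as Λ = ℓ₀ < ℓ₁ < ⋯. Call the differences ℓᵢ − ℓᵢ₋₁ *gaps*.

We introduce one unknown y for each gap and one for each outer stretch. Let ℓ be the length of that gap or stretch and p the associated period. Put y\* = max(0, ⌊(ℓ−Λ)/(pω)⌋), and define its *new length* as

$$\ell-p\omega(y^*-y).$$

This linear expression in y has constant term below 2Λ. For 0 ≤ y ≤ y\*, its value lies between min(ℓ,Λ) and ℓ.

Let f_p(ℓᵢ) be Λ plus the sum of the first i new gaps, and let δ_p(ℓᵢ) = ℓᵢ − f_p(ℓᵢ) be the *loss*. When 0 ≤ y ≤ y\* for all unknowns, f_p is strictly increasing, δ_p is non-decreasing, δ_p(Λ) = 0, and

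$$\delta_p(\ell)<\delta_p(\ell')\ \Longrightarrow\ f_p(\ell')\ge f_p(\ell)+\Lambda. \tag{4}$$

The last property holds because a gap that shrinks remains at least Λ.

Define σ′(x) by resizing each outer stretch of σ(x) to its new length, and each inner stretch of period p and length ℓ to f_p(ℓ). We impose two groups of constraints on the unknowns.

1. Let ρ be a stretch of period p in a needle or haystack that is not a copy of an inner stretch. Require δ_p(|ρ|) to equal the total length lost by the copies of outer stretches contained in ρ.
2. Require 𝓘 to hold for the lengths |σ′(x)|. Use slack variables and differences of natural numbers to write this as at most n equations over ℕ.

A stretch in group 1 touches an end of its term or a boundary between two symbols of the term. There are at most 3n such positions, and each touches at most two stretches by (S1). So there are at most 7n equations.

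The system has $2^{O(n^2)}$ unknowns, and its coefficients are $2^{O(n^2)}$. The same bound holds for its constants, for the following two reasons.

* An equation of group 1 says that f_p(|ρ|) is the sum of the new lengths of the outer copies in ρ, plus the number of remaining letters of ρ. By (S1), each symbol of the term contributes fewer than Λ remaining letters.
* The length |σ′(x)| is the sum of the new lengths of its stretches, plus a constant accounting for uncovered and doubly covered letters of σ(x). There are at most ΠΛ letters of either kind. Uncovered letters lie in pieces shorter than Λ, and there are at most 2Π overlaps, each shorter than 2Π.

**Theorem 5.3.** Every satisfiable core formula of measure n has a model whose values have length $2^{O(n^3)}$.

*Proof.* The model σ gives a solution of the system with y = y\* for all gaps and outer stretches. By (Po), there is a solution with 0 ≤ y ≤ y\* and entries $2^{O(n^3)}$. The corresponding σ′ has the required lengths and satisfies 𝓘.

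A shortened stretch of period p begins with v^ω, where |v| = p. The original stretch is recovered by inserting copies of v^ω there. By (c), the regular constraints still hold.

By (S3) and group 1, for every needle or haystack T the word σ′(T) arises from σ(T) by resizing each stretch of period p and length ℓ to f_p(ℓ). In particular, the loss of such a stretch is determined by its period and its new length.

Suppose that σ′(N_j) occurs in σ′(H_j) at [a,b). For a stretch ρ of σ′(H_j), let δ be its loss. Let δ′ be the loss of ρ ∩ [a,b) as a stretch of σ′(N_j), or 0 if this intersection is shorter than Λ. Then δ′ ≤ δ by monotonicity. If δ′ < δ, then (4) shows that ρ has at least Λ letters outside [a,b), so it has a deep position outside [a,b].

For every ρ, insert δ′ letters at a deep position of ρ ∩ [a,b), and δ − δ′ letters at a deep position of ρ outside [a,b]. Both insertions consist of whole periods, and empty insertions are skipped. Together they restore σ(H_j). By (S1), the insertions of the first kind turn the occurrence into σ(N_j), and those of the second kind do not touch it. This contradicts σ being a model. ∎

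### 5.3 III: Compressed Models

Let σ be a model in which all variables, needles, and haystacks have length at most B ≥ 2. Put t = 2⌈log(n²B)⌉ + 3.

#### 5.3.1 Simultaneous Replacement

Let Y be a set of variables, which we call *frozen*. Split all needles at their non-frozen variables, and let F = F_Y be the set of non-empty values of the resulting subterms. Then |F| ≤ n.

The *head* of a word is its shortest non-empty prefix that is not a factor of a word of F, if there is one. For x ∉ Y such that σ(x) has a head, a *substitute* for x is a word w ∈ 𝓛(A_x) such that:

* w and σ(x) have the same length and the same head;
* s_F(w) = s_F(σ(x));
* every word of F that occurs in w also occurs in σ(x).

Substitutes can be found as paths. Let F′ consist of the words of F that do not occur in σ(x). Fix an accepting run of D(A_x, F, F′) on σ(x), and let π_x be its part after the head. The head followed by the label of any path with the same endpoints and length as π_x is a substitute.

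**Lemma 5.4.** Suppose that every x ∉ Y has a t-marker all of whose instances are substitutes for x. Then some choice of instances, together with σ on Y, is a model.

*Proof.* Choose the instances independently at random to obtain σ′. We have $n^2B\,2^{-(t-1)/2}<1$. By Lemma 4.2, we can therefore ensure that, for each x ∉ Y, the word σ′(x) occurs in the haystacks only at occurrences of the variable x. The regular and length constraints hold by definition.

If w has a head, then s_F(uw) = s_F(w) for every u. Induction on terms gives

$$s_F(\sigma'(T))=s_F(\sigma(T))\quad\text{for every term }T. \tag{5}$$

Suppose that σ′(N_j) occurs in σ′(H_j). We show that σ(N_j) occurs in σ(H_j).

First, let all variables of N_j be frozen, so that f = σ(N_j) ∈ F. If the occurrence lies inside some σ′(x) with x ∉ Y, then f occurs in σ(x). Otherwise, write H_j = TξT′, where the symbol ξ contains the last letter of the occurrence. Then f is a suffix of σ′(T)y for a prefix y of σ′(ξ). This y is also a prefix of σ(ξ): if ξ is a non-frozen variable, y is a factor of f and so is shorter than the head. By (5), f is a suffix of σ(T)y.

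Second, let N_j = α₀x₁α₁⋯x_mα_m, where m ≥ 1 and the xᵢ are the occurrences of non-frozen variables. Each xᵢ lies exactly on an occurrence of the same variable in the haystack, say H_j = TᵢxᵢTᵢ′. The word σ(αᵢ₋₁) is a suffix of σ′(Tᵢ), and hence of σ(Tᵢ) by (5).

The word σ(α_m) is a prefix of σ′(T_m′). The words σ′(T_m′) and σ(T_m′) are equal or share a prefix ending in a head. No head is a factor of σ(α_m), so σ(α_m) is also a prefix of σ(T_m′). Since all lengths are unchanged, these matches assemble into an occurrence of σ(N_j). ∎

#### 5.3.2 Model Construction

The *cost* of a word w, relative to Y, is the least z such that w = p₁⋯p_z and each pᵢ is a letter, a factor of a frozen value, or a factor of p₁⋯pᵢ₋₁. Cost is subadditive. By doubling, a power of a word just written costs at most 1 + log B more, provided the power has length at most B.

Call two walks in a word-labelled graph *equivalent* if they have the same endpoints and their labels have the same length.

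**Lemma 5.5.** Let a directed multigraph have at most V vertices, and let its edge labels be non-empty words of cost at most c. There is a bound Θ, polynomial in V, c, t, and log B, such that every walk π with a label of length at most B satisfies one of the following.

1. The label of π has cost at most Θ.
2. There is a t-marker whose instances all have cost at most Θ and label walks equivalent to π.

*Proof.* We first show that every walk with a label of length at most B has an equivalent *cheap* walk, meaning one whose label has cost at most

$$cV^2+\log(B+1)\,(cV+1+\log B).$$

Cut the walk at the first visit to each vertex, and delete simple cycles from each part until it is a simple path. This leaves a skeleton of at most V² edges that visits the same vertices. Write the deleted label length as a non-negative integer combination of the label lengths of the deleted cycles, using as few distinct cycles as possible.

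As in [12], at most log(B+1) cycles are used. Otherwise two distinct subsets of them have equal total length, and we may take these subsets disjoint and non-empty. Transferring multiplicity from one to the other then eliminates a cycle. Attaching the powers of the remaining cycles to the skeleton gives the cheap walk.

A *switch* consists of two consecutive closed subwalks at the same vertex whose labels do not commute. Repeatedly cut off the shortest prefix of the rest of π that contains a switch.

Suppose this succeeds t times. A switch and its transposition are equivalent walks whose labels differ at some index. In each of the two, keep the edge covering that index, and replace the parts before and after it by cheap walks. The labels still differ at that index. Also replace the t + 1 subwalks outside the switches by cheap walks. This gives alternative 2.

Otherwise π consists of at most t switch-free walks and fewer than t further edges. In a switch-free walk, the labels between consecutive visits to a vertex v are all powers of one primitive word r_v. Scan such a walk from the left, as follows. If the current vertex v occurs earlier in the walk, jump to its last visit. Then traverse one edge, if any remains, and repeat.

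Each vertex starts at most two rounds of the scan. A jump skips a power of r_v that is immediately preceded by r_v. The label of the switch-free walk therefore has cost at most 2V(c + 1 + log B). This gives alternative 1. ∎

**Theorem 5.6.** If the core formula is explicit, it has a model with the same lengths as σ whose values have SLPs of size polynomial in n and log B.

*Proof.* Take b from Lemma 4.1. Take Θ from Lemma 5.5 for V = 2n²b + 2 and c = n(b+1). Start with Y = ∅. As long as some x ∉ Y has a value of cost at most Θ + n + 1 relative to Y, add x to Y.

Consider the final Y, the set F = F_Y, and a variable x ∉ Y. A factor of a word of F has cost at most n. So σ(x) has a head, of cost at most n + 1, and the label of π_x has cost above Θ.

Cut π_x whenever the state of 𝓜_F lies in the set C of Lemma 4.1. The parts are the edges of a multigraph with at most n|C| + 2 ≤ V vertices, and their labels have cost at most c. Lemma 5.5 must give its second alternative. Prefixing the head yields a t-marker whose instances are substitutes for x of cost at most Θ + n + 1.

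Lemma 5.4 now gives a model. Concatenate its frozen values in the order of freezing, followed by the other values. This word has a factorization as in (Ry) with at most n(Θ+n+1) factors, which proves the theorem. ∎

## 6 Other Position Constraints

We reduce the remaining position constraints to ¬contains and length constraints in nondeterministic polynomial time.

### 6.1 Symbol (not) at a Position

For each expression str.at(T, i), guess whether i is in range and add the corresponding length constraint. If it is not in range, replace the expression by ε. If it is, guess the letter a and a factorization T = T₁ξT₂ whose symbol ξ contains the index.

* If ξ is a letter, check that ξ = a and add i = |T₁|.
* If ξ is a variable y, substitute y′ay″ for y everywhere, with y′ and y″ fresh, and add i = |T₁| + |y′|. To keep one NFA per variable, guess an a-transition q → q′ of A_y. Give y′ the automaton A_y with only q final, and give y″ the automaton A_y with only q′ initial.

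Then replace the expression by a. In the existing string terms, each fresh variable occurs as often as the variable it replaces, so the total growth is polynomial.

The resulting negative constraints are disequalities. A positive constraint S = ε becomes |S| = 0. A positive constraint S = a becomes |S| = 1 together with S ≠ a′ for all other letters a′.

### 6.2 Disequalities, Not Prefix, and Not Suffix

Let # be a fresh letter, which the variables may not use. We translate as follows.

* S ≠ T becomes ¬contains(#S#, #T#).
* ¬prefixof(S, T) becomes ¬contains(#S, #T).
* ¬suffixof(S, T) becomes ¬contains(S#, T#).

Finally, guessing the truth values of the arithmetic inequalities turns the length constraints into a conjunction.

## 7 Decidability and Complexity

We state the results for the decision problem of [1].

> **PosRegSAT(𝓔, 𝓡, 𝓘, 𝓟)**
>
> **Input:** word equations 𝓔, regular constraints 𝓡 giving one NFA per variable, length constraints 𝓘, and position constraints 𝓟.
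>
> **Question:** Is 𝓔 ∧ 𝓡 ∧ 𝓘 ∧ 𝓟 satisfiable?

**Theorem 7.1.** PosRegSAT(∅, 𝓡, 𝓘, 𝓟) is NP-complete, where 𝓡 and 𝓘 are arbitrary and 𝓟 is any conjunction of ≠, ¬prefixof, ¬suffixof, str.at, ¬str.at, and ¬contains constraints.

*Proof.* NP-hardness is [1, Lemma 7.2]. It holds even for one ¬contains [1, Theorem 7.5].

For membership, apply Section 6. By Lemma 2.1, the result is an explicit core formula of polynomial measure. If it is satisfiable, Theorems 5.3 and 5.6 give a model with SLPs of polynomial size. Guess these SLPs.

Compute the lengths and the NFA transition matrices bottom-up along the grammars. The matrices decide the regular constraints. With the lengths fixed, 𝓘 is an integer program, whose feasibility is in NP [13]. Concatenating the SLPs gives SLPs for all needles and haystacks, and (PM) checks each ¬contains. ∎

Combining several memberships into one NFA may take exponential space. The next theorem covers formulae in which they have not been combined.

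**Theorem 7.2.** Satisfiability is PSpace-complete for formulae built by ∧ and ∨ from position constraints, length constraints, and literals T ∈ 𝓛(A) and T ∉ 𝓛(A), where T is a term and A is an NFA.

*Proof.* Hardness follows from non-emptiness of intersections of automata [14].

For membership, guess a set of literals that makes the formula true and apply Section 6, performing its substitutions also inside the memberships. Let s be the total number of states of the NFAs. Guess the s × s Boolean transition matrix of each variable's value, and check all memberships by multiplication. Let A_x be the deterministic automaton on matrices that accepts the words with the matrix guessed for x. Its transitions are computable in polynomial time. By Lemma 2.1 we have a core formula of polynomial measure. If it is satisfiable, Theorem 5.3 gives a model σ with a length bound B such that log B is polynomial.

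We use the notation of Section 5.3.1. A *recipe* for x over Y consists of a subset F′ ⊆ F_Y and a list of at most 2t + 2 items, whose concatenation is the word described. Each item is one of the following:

* a letter;
* an interval of a word of F_Y;
* the lexicographically least, or greatest, word of a given length leading between two given states of D(A_x, F_Y, F′).

A word of F_Y is named by its subterm, and a state of the matching automaton by a word of F_Y and a prefix length. Recipes therefore have polynomial size.

Start with Y = ∅ and repeatedly freeze any variable whose value has a recipe over the current Y. Let x be a remaining variable. Then σ(x) has a head. Call a path *ambiguous* if a different word of the same length leads between its endpoints. Repeatedly cut off the shortest ambiguous prefix of the rest of π_x.

If this succeeded fewer than t times, π_x would consist of at most t unambiguous paths separated by single letters, and σ(x) would have a recipe. So it succeeds t times. Take the head, then a choice between the least and the greatest label for each of the t parts, then the least label for the remainder. This is a t-marker whose instances are substitutes and have recipes. By Lemma 5.4, some model is described entirely by recipes, each referring only to earlier variables.

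Guess such a description. Given access to the letters of earlier values, we can compute transitions of D(A_x, F_Y, F′) by exhaustive comparison. By Savitch's theorem, we can test for paths of a given length in polynomial additional space. We can therefore generate least and greatest labels letter by letter. The recursion has depth at most n, so any letter of the model is computable in polynomial space.

Finally, simulate each A_x, check 𝓘, and check each ¬contains by trying all offsets. This takes nondeterministic polynomial space, which equals PSpace. ∎

**Corollary 7.3.** PosRegSAT(𝓔, 𝓡, 𝓘, 𝓟) is decidable whenever 𝓔 is chain-free.

*Proof.* We use the monadic decomposition of chain-free constraints [4, 5], as in the proof of [1, Theorem 7.6]. It computes finitely many pairs (θᵢ, 𝓡ᵢ), where θᵢ substitutes terms for variables and 𝓡ᵢ is a regular constraint. The models of 𝓔 ∧ 𝓡 are exactly the assignments σ∘θᵢ with σ ⊨ 𝓡ᵢ. Apply each θᵢ to 𝓘 and 𝓟, and use Theorem 7.1. ∎

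Some restriction on 𝓔 is necessary, since Gambhir [6] has shown that word equations with length constraints are undecidable.

## 8 Related Work

Abdulla et al. [3] approach ¬contains through flat underapproximations. Chen et al. [1] give an exact translation of the flat case into quantified linear arithmetic, together with an implementation. The results here concern worst-case complexity, and we make no claim about practical performance.

The closest work is that of Havlena et al. [2], who reduce a single ¬contains over regular languages to the flat case. They assign to a non-flat variable a word with no long self-overlap, so that it behaves like a fresh letter. They relate this technique to that of Karhumäki, Mignosi, and Plandowski [15]. Our markers are a randomized form of the same idea. The construction in [2] may lengthen the words, whereas ours must keep prescribed lengths and satisfy all constraints at once.

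Compressing solutions and verifying them in compressed form goes back to Plandowski and Rytter [16], who did so for word equations. The exchange argument in Lemma 5.5 is due to Eisenbrand and Shmonin [12].
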